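\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\nae}{\nabla_{\!\varepsilon}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\title{The Compressible Euler Equations with Prescribed Velocity
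at a Subsonic Inflow Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove local existence, uniqueness and stability for the full compressible
Euler equations in dimension $d\ge2$, when the velocity and one thermodynamic
quantity, such as the temperature, are prescribed on a subsonic inflow
boundary. This boundary condition is not dissipative, and its Lopatinski
determinant vanishes at every glancing frequency. The data may be large, and the
Mach number normal to the boundary may take any value in $(0,1)$. The pressure
keeps its initial Sobolev regularity, while the velocity and the entropy lose at
most one derivative. We show that the velocity does lose at least a quarter of a
derivative, even near a uniform flow. For prepared data the estimates are
uniform in the Mach number. They justify the incompressible limit, which leads
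to the inflow--outflow problem of Antontsev, Kazhikhov and Monakhov.
\end{abstract}

\tableofcontents

\section{Introduction}

Smooth solutions of a quasilinear hyperbolic boundary value problem are usually
obtained from an $L^2$ estimate for the linearized equations. Such an estimate
is available when the boundary conditions are dissipative, or when they satisfy
the uniform Lopatinski condition \cite{Kr, MO, RM, Me1, BS}. For gas dynamics,
the theory of symmetric systems covers the solid wall \cite{Sc} and several
inflow--outflow problems \cite{Se, GS}. There are also existence theorems for
problems whose Lopatinski determinant has simple zeros in the elliptic or in the
hyperbolic region \cite{ST, CS}.

One of the most natural conditions at an inlet lies outside all these results.
Where gas enters at subsonic speed, $d+1$ conditions are needed, and one would
like to give the velocity and the temperature. This choice is standard in
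computations \cite{PL}. For incompressible fluids, prescribing the inflow
velocity is known to give a well posed problem, by the work of Antontsev,
Kazhikhov and Monakhov \cite{AKM} and of Gie, Kelliher and Mazzucato \cite{GKM}.
For compressible fluids, the study of open boundaries by the energy method and
by normal modes goes back to Oliger and Sundstr\"om \cite{OS}. When the velocity
is prescribed, the energy flux has the wrong sign; see also
\cite[Example 4.4]{No}. This is harmless in one space dimension, where the
inflow problem is well understood (see \cite{GW, KMOV} for recent results). In
higher dimensions, the Lopatinski determinant vanishes exactly at the glancing
frequencies of the sound waves. To our knowledge, it was not known whether the
nonlinear problem has solutions in Sobolev spaces, nor whether the
incompressible problem of \cite{AKM, GKM} is its low Mach number limit.

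We answer both questions below. The problem is locally well posed, for any
equation of state and for large data, with either the normal velocity or the
pressure given at the outlet; see Theorem \ref{main1}. The time of existence is
independent of the Mach number if the initial time derivatives are bounded, as
in Browning and Kreiss \cite{BK}. This yields the incompressible limit, known
in the absence of boundaries and for solid walls \cite{KM, Sc}. For smooth data
the limit holds as long as the incompressible flow stays smooth and transversal
to the boundary; see Theorem \ref{main2}. In Theorem \ref{main1} the velocity is
less regular than the data. Some loss is unavoidable, by Theorem \ref{main3}, so
that no choice of symmetrizer can bring the problem within the classical theory.

We treat the modes in the order used by M\'etivier and Zumbrun
\cite[Section 6]{MZ}. A totally incoming block, here the vorticity and entropy
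modes, is eliminated from the boundary conditions. The reduced problem for the
other modes is estimated first, and the incoming block is then recovered from
the Friedrichs symmetrizer. In \cite{MZ} the reduced problem satisfies the
uniform Lopatinski condition. Here it is the Neumann problem for the acoustic
wave equation, whose solutions have poor traces \cite{Sy, Ta}. As in \cite{AKM},
the trace of the pressure gradient creates vorticity. This vorticity then
returns in the wave equation as a source term which is one derivative too rough
for the energy method.

The main point of the proof is to remove this term. A wave equation coupled to
transport equations was used for solid walls in \cite{Eb, BdV}, and away from
boundaries it is known that convected quantities are better behaved than a count
of derivatives suggests \cite{LS}. At an inlet, however, the material derivative
is transversal to the boundary and is not an admissible multiplier. In
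Section 3 we extend the rough source by zero and solve an elliptic equation in
space and time. On the outer side of the inlet, an identity of Rellich type shows that the
solution gains a derivative, and its flux can be reflected into the domain. This
reduces the source to an $H^1$ term, uniformly in the Mach number. The estimate
for the pressure follows in Section 4, and the nonlinear estimates in Section 5.
Sections 6 and 7 are devoted to the incompressible limit and to the loss of
regularity.

As in \cite{GKM}, the inlet and the outlet are distinct components of the
boundary. We do not consider corners or lateral walls, and we have not tried to
lower the Sobolev index.

\section{The inflow--outflow problem}

This section contains the statement of the existence theorem and the normal mode
analysis.

\subsection{Equations}

Let $d\ge2$, and let $\MM$ be $\RR^d$ or $\RR\times\TT^{d-1}$, with
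$\TT=\RR/2\pi\mathbb Z$. Let $\Omega\subset\MM$ be a bounded connected open set
with smooth boundary $\Gamma$. The outward unit normal $n$ is extended near
$\Gamma$ as the gradient of the signed distance. We write $u_n=u\cdot n$ and
$u_\tau=u-u_nn$. The boundary is the disjoint union of $\Gamma_-$, $\Gamma_v$
and $\Gamma_p$, each of which is a union, possibly empty, of components. We set
$\Gamma_+=\Gamma_v\cup\Gamma_p$.

Let $\eps\in(0,1]$ be a reference Mach number, and write the pressure as
$p=p_*+\eps^2P$ with $p_*$ constant. With $D=\pa_t+u\cdot\na$, the Euler
equations for $P$, the velocity $u$ and the entropy $s$ are
\begin{equation}\label{euler}
\eps^2\kappa DP+\dv u=0,\qquad Du+b\na P=0,\qquad Ds=0.
\end{equation}
Here $b=1/\rho$ and $\kappa=\pa_p\rho/\rho$ are smooth positive functions of
$(p,s)$. After a modification outside the range of interest, we assume that they
are defined on $\RR^2$. The unscaled equations correspond to $\eps=1$. The
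boundary conditions are
\begin{equation}\label{bc}
\left\{\begin{aligned}
&u=U,\quad s=S(t,x,p)&&\text{on }\Gamma_-,\\
&u_n=U_n&&\text{on }\Gamma_v,\\
&P=\Pi&&\text{on }\Gamma_p,
\end{aligned}\right.
\end{equation}
where $U$ and $\Pi$ are given on $[0,\infty)\times\overline\Omega$ and $S$ on
$[0,\infty)\times\overline\Omega\times\RR$. We consider flows such that, for some
$c>0$,
\begin{equation}\label{sub}
u_n\le-c\ \text{ on }\Gamma_-,\qquad u_n\ge c\ \text{ on }\Gamma_+,\qquad
b-\eps^2\kappa u_n^2\ge c\ \text{ on }\Gamma.
\end{equation}
The last condition says that the normal velocity is subsonic.

\begin{exam}
A condition $\theta(p,s)=\Theta(t,x)$ with $\pa_s\theta\ne0$ can be written as
$s=S(t,x,p)$. Thus \eqref{bc} includes a prescribed temperature or entropy and,
for an ideal gas, a prescribed density. When $\rho$ does not depend on $s$, one
obtains the barotropic and shallow water equations with prescribed inflow
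velocity.
\end{exam}

\subsection{The existence theorem}

We write $\pa=\pa_{t,x}$. The norm of $L^2(\Omega)$ is $\|\cdot\|$, and
$\|w(t)\|_j=\sum_{|\alpha|\le j}\|\pa^\alpha w(t)\|$. Introduce
\begin{equation}\label{defV}
W=(u,s),\qquad V=(\eps P,\ \eps\pa_tP,\ \na P,\ W).
\end{equation}
Time derivatives at $t=0$ are computed from the initial data by means of
\eqref{euler}. The data are \emph{compatible to order $m$} if the time
derivatives of order $0,\dots,m$ of the relations \eqref{bc} hold at $t=0$.

\begin{ass}\label{assdata}
An integer $m>d/2+3$ and constants $c>0$, $M\ge1$ are given.

i) The functions $U$, $\Pi$, $S$ are smooth and bounded with all their
derivatives. The $C^{m+2}$ norms of $U$, $\Pi$, $S$ and $\eps^{-1}\dv U$ are at
most $M$.

ii) The initial data $(P_0,W_0)$ belong to $H^{m+1}(\Omega)$, are compatible to
order $m$, and satisfy \eqref{sub} with the constant $2c$.

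iii) $\|V(0)\|_m+\|W(0)\|_{m+1}\le M$.
\end{ass}

For fixed $\eps$, the bounds in i) and iii) always hold for some $M$. They are
restrictions only when $\eps\to0$.

\begin{theo}[First Main Theorem]\label{main1}
Under Assumption \ref{assdata}, there are $T>0$ and $C$, depending only on
$\Omega$, the equation of state, $m$, $c$ and $M$, such that the following holds.

i) The problem \eqref{euler}, \eqref{bc} with initial data $(P_0,W_0)$ has a
solution on $[0,T]\times\Omega$, which satisfies \eqref{sub} and
$\|V(t)\|_m\le C$ for almost all $t$.

ii) It is the only solution with $V\in W^{2,\infty}$. If $V'$ corresponds to other
initial data satisfying Assumption \ref{assdata}, with the same boundary data,
then
\[
\sup_{t\le T}\|(V-V')(t)\|\le C\big(\|(V-V')(0)\|+\|W_0-W_0'\|_{H^1}\big).
\]

iii) If Assumption \ref{assdata} also holds with $(m,M)$ replaced by $(j,M_j)$,
for all $j>m$, then the solution is $C^\infty$ on $[0,T]\times\overline\Omega$,
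and $\|V(t)\|_j\le C_j$, where $C_j$ depends in addition only on $j$ and
$M_{m+1},\dots,M_j$.
\end{theo}

In particular $P(t)\in H^{m+1}$ and $W(t)\in H^m$. The proof is completed in
Section 5.

\subsection{The Lopatinski determinant}

To construct solutions we use a family of boundary conditions. For
$\delta\in[0,1]$, the \emph{$\delta$-problem} is \eqref{euler}, \eqref{bc} with
the condition $u=U$ replaced by
\begin{equation}\label{bcd}
u=U+\delta\eps^2Pn\quad\text{on }\Gamma_-.
\end{equation}

\begin{lem}\label{lop}
Assume \eqref{sub}. If $\delta>0$, the $\delta$-problem satisfies the uniform
Lopatinski condition. If $\delta=0$, its Lopatinski determinant on $\Gamma_-$
vanishes exactly at the acoustic glancing frequencies.
\end{lem}

\begin{proof}
Freeze the coefficients, and rescale the time and the pressure. The linearized
system is
\begin{equation}\label{frozen}
Dq+\dv v=0,\qquad Dv+\na q=0,\qquad D\sigma=0.
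\end{equation}
Its outward energy flux is $\frac12u_n(q^2+|v|^2+\sigma^2)+qv_n$. On $\Gamma_+$
there is one incoming mode, and the conditions $v_n=0$ and $q=0$ are both
strictly dissipative. This implies the uniform Lopatinski condition there.

For $\Gamma_-$, take the domain $\{x_1>0\}$, with $a=u_1\in(0,1)$. Let $\eta$ be
the tangential frequency and $\lambda$, with $\mathrm{Re}\,\lambda>0$, the symbol
of $\pa_t+u_\tau\cdot\na$. A decaying solution satisfies $(D^2-\Delta)q=0$. Hence
$q=q(0)e^{-\beta x_1}$, where
\[
(1-a^2)\beta+a\lambda=\omega:=\sqrt{\lambda^2+(1-a^2)|\eta|^2},\qquad
\mathrm{Re}\,\omega>0.
\]
By \eqref{frozen}, $aDq-\pa_1q=Dv_1-a\dv v$. That is,
\begin{equation}\label{hyperplane}
\omega q=\lambda v_1-ia\,\eta\cdot v_\tau .
\end{equation}
The stable subspace has dimension $d+1$, so it is the hyperplane
\eqref{hyperplane}. The coefficients $(\omega,\lambda,a\eta)$ are continuous up
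to $\mathrm{Re}\,\lambda=0$, and they do not all vanish when
$(\lambda,\eta)\ne0$. The kernel of the boundary conditions is a line, on which
$v=-\delta'qe_1$ and $\sigma$ is a multiple of $q$. Here $\delta'$ is a positive
multiple of $\delta$. Up to a nonvanishing factor, the Lopatinski determinant is
therefore $\omega+\delta'\lambda$.

For $\delta=0$ its zeros are those of $\omega$, the glancing frequencies. If
$\lambda=0$ then $\omega\neq0$. If $\lambda\ne0$ then
$\mathrm{Re}(\omega/\lambda)\ge0$, because $1+(1-a^2)|\eta|^2/\lambda^2$ avoids
$(-\infty,0]$ when $\mathrm{Re}\,\lambda>0$. Thus there is no zero when
$\delta>0$.
\end{proof}

For $v=0$, \eqref{hyperplane} reads $(1-a^2)\pa_1q-a\pa_tq=0$. This is the reduced
boundary condition for the acoustic modes. It is the Neumann condition of the
operator $D^2-\Delta$.

For $\delta>0$ we can use the following classical theorem; see \cite{RM, Mo},
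\cite[Section 4]{Me2} and \cite[Chapters 9 and 11]{BS}, and \cite{Me1} for the
symmetrizers.

\begin{theo}\label{classical}
Consider a smooth quasilinear symmetrizable hyperbolic system with eigenvalues of
constant multiplicity, in a smooth bounded domain, with smooth boundary
conditions. Suppose that on an open set of states the boundary is
noncharacteristic and the uniform Lopatinski condition holds. Then $C^\infty$
data in this set, compatible to all orders, give rise to a local $C^\infty$
solution. It can be continued as long as it is bounded in $W^{1,\infty}$ and stays
in a compact part of the set.
\end{theo}

\section{Transported fields}

Here we study functions which have one more derivative along the flow than in the
other directions. In this section and the next, $u$, $b$ and $\kappa$ are given
functions on $[0,T]\times\overline\Omega$.

\begin{ass}\label{asscoef}
The conditions \eqref{sub} hold, and $u$ is bounded in $W^{2,\infty}$ by a
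constant $K$. The functions $b$, $\kappa$, $1/b$, $1/\kappa$ are bounded in
$W^{1,\infty}$ by $K$.
\end{ass}

The constants in $\ls$ and $O(\cdot)$ depend only on $\Omega$, $c$ and $K$. They
do not depend on $\eps$, $\delta$ or $t$.

\subsection{Basic definitions}

Extend $u$, $b$, $\kappa$ to $\RR\times\MM$, constant in time outside $[0,T]$,
with comparable Lipschitz bounds and comparable lower bounds for $b$ and
$\kappa$. Let $L\ge1$ be a bound for $|u|$. Fix $r\in(0,1]$ and $\theta<1$,
depending on $\Omega$, $c$ and $K$, such that the $4r$-neighborhoods of the
components of $\Gamma$ are disjoint tubular neighborhoods, in which
$|u_n|\ge c/2$ and $\eps^2\kappa u_n^2\le\theta^2b$. We assume that
\[
T\le T_0:=r/L.
\]
For $t\le T$ put $\Omega_t=(0,t)\times\Omega$. Similarly, $\Sigma$, $\Sigma_\pm$
and $\Sigma_v$ are the products of $(0,t)$ with $\Gamma$, $\Gamma_\pm$ and
$\Gamma_v$, and $|\cdot|_\Sigma$ is the norm of $L^2(\Sigma)$. Let $\cO_\ell$ be
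the set of points of $\Omega$ at distance less than $\ell$ from $\Gamma_+$.

Take a smooth nonincreasing function $\chi_0$, equal to $1$ on $(-\infty,3]$ and
to $0$ on $[4,\infty)$, and set
\begin{equation}\label{chi}
\chi(t,x)=\chi_0\big((\dist(x,\Gamma_+)+Lt)/r\big).
\end{equation}
Then $D\chi\le0$, $\chi=1$ on $\cO_{2r}$, and $\chi=0$ near $\Gamma_-$. Integrating
$D|w|^2$ and $D|\chi w|^2$ over $\Omega_t$ and using Gronwall's lemma, we get for
$w\in H^1(\Omega_t)$
\begin{align}
\|w(t)\|+|w|_{\Sigma_+}&\ls\|w(0)\|+|w|_{\Sigma_-}+\|Dw\|_{L^2(\Omega_t)},
\label{tr1}\\
\|\chi w(t)\|+|w|_{\Sigma_+}&\ls\|w(0)\|+\|\chi Dw\|_{L^2(\Omega_t)}.\label{tr2}
\end{align}

\begin{defi}\label{defbr}
For a Lipschitz function $w$ on $\Omega_t$, let
\[
\begin{aligned}
{}[w]_t={}&\|w(0)\|_{H^1}+\|(w,Dw)\|_{L^2(\Omega_t)}
+\|w\|_{H^1((0,t)\times\cO_{2r})}\\
&+\inf\big(\|w_1(0)\|_{H^1}+\|w_1\|_{H^1(\Omega_t)}\big),
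\end{aligned}
\]
where the infimum is taken over the Lipschitz functions $w_1$ equal to $w$ on
$\Sigma_-$.
\end{defi}

This norm does not control $\na w$ near the inlet. From the definition,
\eqref{tr1} and the trace theorem,
\begin{equation}\label{brprop}
\begin{gathered}
{}[aw]_t\ls\|a\|_{W^{1,\infty}}[w]_t,\\
\sup_{t'\le t}\|w(t')\|+|w|_\Sigma\ls[w]_t\ls\|w(0)\|_{H^1}+\|w\|_{H^1(\Omega_t)}.
\end{gathered}
\end{equation}

\subsection{A div--curl estimate without boundary conditions}

Let $\curl w=(\pa_iw_j-\pa_jw_i)_{i<j}$ and
$\mathsf dw=|w|+|\dv w|+|\curl w|$. Let $O$ be either $\Omega$ or
$\MM\setminus\overline\Omega$, and let $\nu$ be a smooth compactly supported field,
equal on $\pa O$ to the outward normal of $O$. Define
\begin{equation}\label{Lam}
(\Lambda w)_i=\sum_j(\nu_j\pa_i-\nu_i\pa_j)w_j,\qquad\text{so that}\quad
\Lambda w=\nu\cdot\na w+O(\mathsf dw).
\end{equation}
The fields $\nu_j\pa_i-\nu_i\pa_j$ are tangent to $\pa O$ and antisymmetric in
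$(i,j)$. Thus $\Lambda$ is symmetric in $L^2(O)$, up to a bounded operator. An
integration by parts gives the classical identity
\begin{equation}\label{gaffney}
\int_O|\na w|^2=\int_O\big(|\dv w|^2+|\curl w|^2\big)+\int_{\pa O}w\cdot\Lambda w.
\end{equation}
If $w\cdot\nu=0$ on $\pa O$, the last integrand is $-w\cdot(w\cdot\na)\nu$, and in
this form the identity holds for $w\in H^1$. The next lemma shows that, where the
flow leaves $O$, a bound on $Dw$ can replace the boundary condition.

\begin{lem}\label{divcurl}
Let $w$ be a vector field with bounded support in $x$. Assume that it vanishes
near $\Gamma_-$ if $O=\Omega$, and near $\Gamma_+$ if
$O=\MM\setminus\overline\Omega$. If $w\in W^{2,\infty}((0,t)\times O)$, then
\[
\begin{aligned}
\|w\|^2_{H^1((0,t)\times O)}\ls{}&\|(\mathsf dw,Dw)\|^2_{L^2((0,t)\times O)}\\
&+\|w(0)\|^2_{H^1(O)}+\|w(t)\|_{L^2(O)}\|\mathsf dw(t)\|_{L^2(O)}.
\end{aligned}
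\]
If $w\in H^1(\RR\times O)$, the same estimate holds on $\RR\times O$, without the
last two terms.
\end{lem}

\begin{proof}
In this proof norms and scalar products are those of $L^2(O)$, and
$h=\|\mathsf dw\|+\|Dw\|$. Let $a=\max(u\cdot\nu,c)$ and $X=D-a\,\nu\cdot\na$. By
\eqref{sub}, $X$ is tangent to $\pa O$ on the support of $w$. If $Z$ is $X$ or
$\nu\cdot\na$, then $[Z,\Lambda]$ is a first order operator in $x$ with bounded
coefficients. Hence
\begin{equation}\label{ZL}
\int_OZ(w\cdot\Lambda w)=2(Zw,\Lambda w)+O\big(h^2+h\|\na w\|\big).
\end{equation}
For $Z=\nu\cdot\na$, the left hand side is the last term of \eqref{gaffney}, up to
an error of the same size. With \eqref{Lam}, this gives
\begin{equation}\label{gradL}
\|\na w\|\ls\|\Lambda w\|+h.
\end{equation}
For $Z=X$, the left hand side is $\frac d{dt}(w,\Lambda w)$, again up to such an
error. Moreover $Xw=-a\Lambda w+O(\mathsf dw+|Dw|)$. Therefore, by \eqref{gradL},
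\[
\frac d{dt}(w,\Lambda w)+c\|\Lambda w\|^2\ls h^2.
\]
Finally, \eqref{Lam} shows that
\[
(w,\Lambda w)=\frac12\int_{\pa O}|w|^2+O(\|w\|\,\|\mathsf dw\|)
\ge-C\|w\|\,\|\mathsf dw\|.
\]
We integrate in time, and use \eqref{gradL} and $\pa_t=D-u\cdot\na$. The length of
the time interval plays no role, so the last statement follows by density.
\end{proof}

\subsection{Correctors}

Put $\nae\varphi=(\eps D\varphi,\na\varphi)$. For $F=(F_0,F')$ with values in
$\RR\times\RR^d$, put
\[
\cD F=\eps\pa_tF_0+\dv(\eps uF_0+F'),\qquad \cN F=(\eps uF_0+F')\cdot n.
\]
For $F$ and $\varphi$ in $H^1(\Omega_t)$, Green's formula is
\begin{equation}\label{green}
\int_{\Omega_t}\big(\varphi\,\cD F+F\cdot\nae\varphi\big)
=\Big[\int_\Omega\eps F_0\varphi\Big]_0^t+\int_\Sigma\varphi\,\cN F.
\end{equation}
With $A=\mathrm{diag}(\kappa,-b\,\mathrm{Id})$, the acoustic wave operator is
$\cD A\nae$ and its conormal derivative is $\cN A\nae$. The following result is
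the key step. It says that, for the Neumann problem, a source with finite norm
$[F]_t$ can be exchanged for a source in $H^1$.

\begin{prop}\label{corr}
Let $F$ be Lipschitz on $\Omega_t$. There are $\psi\in H^2(\Omega_t)$, vanishing
near $\Gamma_+$, and $\tilde F,\vartheta\in H^1(\Omega_t)$, such that
$H=A\nae\psi+F-\tilde F$ satisfies
\begin{equation}\label{corr1}
\cD H=\vartheta\ \text{ in }\Omega_t,\qquad\cN H=0\ \text{ on }\Sigma,
\end{equation}
and
\begin{equation}\label{corr2}
\begin{aligned}
\sup_{t'\le t}\|(\nae\psi,\tilde F,\vartheta)(t')\|+|\nae\psi|_\Sigma
&+\|(\tilde F,\vartheta)\|_{H^1(\Omega_t)}\\
&+\frac1\eps\Big\|\int_\Omega\vartheta\,dx\Big\|_{L^2(0,t)}\ls[F]_t.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
By homogeneity we may assume that $[F]_t=1$.

\medbreak
{\bf a)} \emph{Splitting and extension.} Let $F_1$ be an almost optimal extension
of $F|_{\Sigma_-}$ in Definition \ref{defbr}. Let $\zeta_0(x)$ be a cutoff, equal
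to $0$ on $\cO_r$ and to $1$ outside $\cO_{2r}$. Set
\[
F^\flat=\zeta_0(F-F_1)-\zeta_0(F-F_1)|_{t=0},\qquad F^\sharp=F-F^\flat.
\]
Then $\|F^\sharp(0)\|+\|F^\sharp\|_{H^1(\Omega_t)}\ls1$. The function $F^\flat$
vanishes at time $0$, on $\Gamma_-$ and in $\cO_r$. We extend it by zero to negative
times and outside $\Omega$. After time $t$ we extend it by solving $DF^\flat=0$,
and cut it off before time $t+r/(4L)$. No trajectory leaves $\Omega$ through
$\Gamma_-$. Hence the extension is Lipschitz with compact support, vanishes at all
times outside $\Omega$ and in $\cO_{3r/4}$, and satisfies
$\|(F^\flat,DF^\flat)\|_{L^2(\RR\times\MM)}\ls1$.

\medbreak
{\bf b)} \emph{An elliptic problem in space and time.} Let
$A_e=\mathrm{diag}(\kappa,b\,\mathrm{Id})$. Define $\psi_0\in H^1(\RR\times\MM)$ by
\[
\mathfrak a(\psi_0,\varphi):=\int\big(A_e\nae\psi_0\cdot\nae\varphi
+\psi_0\varphi\big)=\int F^\flat\cdot\nae\varphi
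\qquad\text{for all }\varphi\in H^1(\RR\times\MM).
\]
Then $\mathfrak a(\psi_0,\psi_0)\ls1$. For fixed $\eps$ the equation is uniformly
elliptic with Lipschitz coefficients, so $\psi_0\in H^2$. Thus
\[
G:=F^\flat-A_e\nae\psi_0\in H^1(\RR\times\MM),\qquad\cD G=-\psi_0.
\]
For $\varphi\in C_0^\infty$, use $D\varphi$ as a test function and integrate $D$ by
parts. Since $|[\nae,D]\varphi|\ls|\na\varphi|$, we find
$|\mathfrak a(D\psi_0,\varphi)|\ls\mathfrak a(\varphi,\varphi)^{1/2}$. By density we
can take $\varphi=D\psi_0$, and we obtain
\begin{equation}\label{psi0}
\|(\psi_0,\nae\psi_0)\|_{L^2(\RR\times\MM)}
+\|D(\psi_0,\nae\psi_0)\|_{L^2(\RR\times\MM)}\ls1.
\end{equation}
In particular, $\psi_0$ and $\eps D\psi_0$ are bounded in $H^1(\RR\times\MM)$.
Integrate $D|\nae\psi_0|^2$ over $(-\infty,t')\times\MM$, and also, with a cutoff
near $\Gamma_-$, over $\RR\times\Omega$. This gives
\begin{equation}\label{psi1}
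\sup_{t'}\|\nae\psi_0(t')\|+|\nae\psi_0|_{\Sigma_-}\ls1.
\end{equation}

\medbreak
{\bf c)} \emph{Regularity outside the support of $F^\flat$.} Where $F^\flat=0$, the
equation $\cD G=-\psi_0$ gives
\[
|\Delta\psi_0|\ls|\psi_0|+|\nae\psi_0|+|D\nae\psi_0|.
\]
We apply Lemma \ref{divcurl} to $w=\zeta\na\psi_0$, with suitable cutoffs
$\zeta(x)$, and use \eqref{psi0}. It follows that $\na\psi_0$, and hence $G$, is
bounded in $H^1$ on $\RR\times(\cO_{r/2}\setminus\cO_{r/4})$. The same bound holds on
$\RR\times\cO'$, where $\cO'$ is the \emph{exterior} collar of width $r$ of
$\Gamma_-$.

\medbreak
{\bf d)} \emph{Reflection.} The map $\varrho(x)=x+2\dist(x,\Gamma_-)\,n$ sends the
interior collar of width $r$ onto $\cO'$. Let $\jmath=\det\varrho'$, and define $G^*$
on the interior collar by the Piola transformation
\[
G_0^*=\jmath\;G_0\circ\varrho,\qquad
\eps uG_0^*+(G^*)'=\jmath\,(\varrho')^{-1}(\eps uG_0+G')\circ\varrho.
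\]
By c), $G^*$ is bounded in $H^1$. Moreover $\cD G^*=-\jmath\,\psi_0\circ\varrho$. On
$\Gamma_-$ we have $\varrho'=\mathrm{Id}-2n\otimes n$ and $\jmath=-1$, so that
$\cN G^*=\cN G$.

Let $\zeta_1(x)$ be equal to $0$ on $\cO_{r/4}$ and to $1$ outside $\cO_{r/2}$. Let
$\zeta_2(x)$ be equal to $1$ on $\Gamma_-$ and supported in its collar. Set
\[
\psi=\zeta_1\psi_0,\qquad
\tilde F=F^\sharp+(2\eps\kappa\zeta_1D\psi_0,0)+\psi_0A\nae\zeta_1+\zeta_2G^*.
\]
Since $A+A_e=\mathrm{diag}(2\kappa,0)$ and $\zeta_1F^\flat=F^\flat$, we have
$H=\zeta_1G-\zeta_2G^*$. Therefore \eqref{corr1} holds with
\[
\vartheta=-\zeta_1\psi_0+G\cdot\nae\zeta_1
+\zeta_2\,\jmath\,\psi_0\circ\varrho-G^*\cdot\nae\zeta_2.
\]
By b) and c), $\tilde F-F^\sharp$ and $\vartheta$ are bounded in
$H^1(\RR\times\Omega)$. With a) and \eqref{psi1}, this bounds the first three terms
of \eqref{corr2}. Finally, \eqref{corr1} implies
\[
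\frac1\eps\int_\Omega\vartheta=\frac d{dt}\int_\Omega H_0
=\int_\Omega\big(DF^\flat_0+F_0^\flat\dv u\big)
-\int_\Omega\pa_t\big(\eps\kappa\zeta_1D\psi_0+\zeta_2G_0^*\big),
\]
which is bounded in $L^2(0,t)$.
\end{proof}

\section{The reduced problem for the pressure}

We now estimate the pressure in the linear problem
\begin{equation}\label{lin}
\eps^2\kappa DQ+\dv v=\eps f,\qquad Dv+b\na Q=g,
\end{equation}
\begin{equation}\label{linbc}
v=\delta\eps^2Qn\ \text{ on }\Gamma_-,\qquad v_n=0\ \text{ on }\Gamma_v,\qquad
Q=0\ \text{ on }\Gamma_p.
\end{equation}

\begin{prop}\label{press}
Suppose that Assumption \ref{asscoef} holds, $t\le T\le T_0$ and $\delta\in[0,1]$.
Let $(Q,v)\in W^{2,\infty}(\Omega_t)$ satisfy \eqref{lin}, \eqref{linbc}. Then
$\|(\eps Q,\nae Q)(t)\|\ls B$, where
\[
\begin{aligned}
B={}&\|(\eps Q,\nae Q)(0)\|+\|(\eps Q,\nae Q)\|_{L^2(\Omega_t)}+[(v,f,g)]_t\\
&+\|\chi\curl v(t)\|+|\curl v|_{\Sigma_+}.
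\end{aligned}
\]
\end{prop}

\begin{proof}
The bound on $\eps Q(t)$ is clear, since $|\eps\pa_tQ|\ls|\nae Q|$. We call a term
\emph{negligible} if it is $O(B^2+B\|\nae Q(t)\|)$.

\medbreak
{\bf a)} \emph{The Neumann problem.} Let
\[
J=\pa_tv+\sum_j\pa_j(u_jv-v_ju)=Dv+v\dv u-v\cdot\na u-u\dv v.
\]
By antisymmetry, $\dv J=\pa_t\dv v$. Since $\na n$ is symmetric, on $\Gamma$ we have
\begin{equation}\label{Jn}
J\cdot n=\pa_tv_n+\dv_\Gamma(v_nu_\tau-u_nv_\tau).
\end{equation}
Put $F=(-f,\ g+v\dv u-v\cdot\na u)$, so that $[F]_t\ls B$. By \eqref{lin}, the vector
$\Phi=A\nae Q+F$ satisfies $\eps\Phi_0=-\dv v$ and $\eps u\Phi_0+\Phi'=J$. Thus
$\cD\Phi=0$ and $\cN\Phi=J\cdot n$. Apply Proposition \ref{corr} to $F$ and set
$R=Q-\psi$. Then
\begin{equation}\label{eqR}
\cD(A\nae R+\tilde F)=-\vartheta,\qquad\cN(A\nae R+\tilde F)=J\cdot n.
\end{equation}

\medbreak
{\bf b)} \emph{The multiplier.} Let $\zeta(x)\in[0,1]$ be equal to $1$ on $\Gamma$
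and supported within distance $r$ of $\Gamma$. Put $Y=\zeta u_nn$ and
$X=D-Y\cdot\na$. The field $X$ is tangent to $\Gamma$, and
$\eps^2\kappa|Y|^2\le\theta^2b$. We apply \eqref{green} to \eqref{eqR} with
$\varphi=XR$. We use that $|[\nae,X]R|\ls|\na R|$ and that
\[
\begin{aligned}
(A\nae R+\tilde F)\cdot X\nae R={}&
X\big(\tfrac12A\nae R\cdot\nae R+\tilde F\cdot\nae R\big)\\
&+O\big(|\nae R|^2+|X\tilde F|^2\big).
\end{aligned}
\]
By \eqref{corr2}, all terms containing $\tilde F$ are negligible, and we may replace
$R$ by $Q$ at times $0$ and $t$. Up to negligible terms, we get
\begin{equation}\label{energy}
\Big[\int_\Omega e\Big]_0^t+\int_\Sigma(J\cdot n)XR=-\int_{\Omega_t}\vartheta\,XR,
\end{equation}
where
\[
e=\tfrac12\eps^2\kappa(DQ)^2+\tfrac12b|\na Q|^2-\eps^2\kappa\,DQ\;Y\cdot\na Q.
\]
The right hand side of \eqref{energy} is negligible. This is clear for the spatial
part of $X$. For the time derivative, let $\bar R(t)$ be the mean of $R$ over
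$\Omega$. Then
\[
\begin{aligned}
\int_{\Omega_t}\vartheta\,\pa_tR={}&\Big[\int_\Omega\vartheta(R-\bar R)\Big]_0^t
-\int_{\Omega_t}\pa_t\vartheta\,(R-\bar R)\\
&+\int_0^t\Big(\frac1\eps\int_\Omega\vartheta\Big)\,\eps\pa_t\bar R ,
\end{aligned}
\]
and we use Poincar\'e's inequality, \eqref{corr2} and
$|\eps\pa_t\bar R|\ls\|\nae R\|$.

\medbreak
{\bf c)} \emph{Boundary terms.} Near $\Gamma_+$ we have $R=Q$. Hence $XR=0$ on
$\Gamma_p$. On $\Gamma_-$, \eqref{Jn} gives
$J\cdot n=\delta\eps^2(XQ+Q\dv_\Gamma u_\tau)$. Since $\delta\ge0$ and
$XR=XQ-X\psi$,
\[
\int_{\Sigma_-}(J\cdot n)XR\ge-C\big(|\eps Q|_\Sigma^2+|\nae\psi|_\Sigma^2\big)
\ge-CB^2.
\]
On $\Gamma_v$ we have $J\cdot n=-\dv_\Gamma(u_nv)$. Two integrations by parts give
\[
\begin{aligned}
\int_{\Sigma_v}(J\cdot n)XQ={}&\Big[\int_{\Gamma_v}u_n\,v\cdot\na Q\Big]_0^t\\
&-\int_{\Sigma_v}\big(u_nXv\cdot\na_\Gamma Q+O(|v||\na_\Gamma Q|)\big).
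\end{aligned}
\]
Here $Xv=g-b\na Q-u_n\pa_nv$. Since $v_n=0$, for a unit tangent vector $\xi$ we have
\[
\xi\cdot\pa_nv=n\cdot(\xi\cdot\na)v+O(|\curl v|)=O(|v|+|\curl v|).
\]
Therefore
\[
-u_nXv\cdot\na_\Gamma Q\ge c\,b|\na_\Gamma Q|^2
-C(|g|+|v|+|\curl v|)|\na_\Gamma Q|.
\]
The traces of $g$ and $v$ are bounded by \eqref{brprop}. We conclude that
\begin{equation}\label{cE}
\cE:=\int_\Omega e+\int_{\Gamma_v}u_n\,v\cdot\na Q
\quad\text{satisfies}\quad\cE(t)\le\cE(0)+C\big(B^2+B\|\nae Q(t)\|\big).
\end{equation}

\medbreak
{\bf d)} \emph{Positivity.} Write $Y=Y_v+Y'$, where $Y_v$ is the part supported near
$\Gamma_v$. Since $v_n=0$ on $\Gamma_v$,
\[
\begin{aligned}
\int_{\Gamma_v}u_n\,v\cdot\na Q
&=\int_\Omega\sum_j\pa_j(Y_{v,j}\,v-v_jY_v)\cdot\na Q\\
&=\int_\Omega\big(Y_v\cdot\na v-Y_v\dv v+O(|v|)\big)\cdot\na Q.
\end{aligned}
\]
In particular $\cE(0)\ls B^2$. Put $\phi_0=\eps\sqrt\kappa\,DQ$ and
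$\phi_1=\sqrt b\,\na Q$. We substitute $\dv v$ from \eqref{lin}. This cancels the
part of the last term of $e$ which contains $Y_v$, and leaves
\begin{equation}\label{cE2}
\begin{aligned}
\cE={}&\tfrac12\|\phi_0\|^2+\tfrac12\|\phi_1\|^2
+\int_\Omega b^{-1/2}\big(Y_v\cdot\na v-\eps\sqrt\kappa\,\phi_0Y'\big)\cdot\phi_1\\
&+O(B\|\phi_1\|).
\end{aligned}
\end{equation}
Let $\mu=|Y_v|/\sqrt b$, and fix $\theta'\in(\theta,1)$. Note that
$\mu|\dv v|\le\theta|\phi_0|+C|f|$. Apply \eqref{gaffney} to $\mu v$, which is tangent
to $\Gamma$. The boundary term is $O(\|v\|\,\|\mu v\|_{H^1})$. At time $t$ this gives
\[
\|\mu\na v\|\le\theta'\|\phi_0\|_{L^2(\mathrm{supp}\,Y_v)}+CB.
\]
The supports of $Y_v$ and $Y'$ are disjoint. Hence the integral in \eqref{cE2} is at
most $(\theta'\|\phi_0\|+CB)\|\phi_1\|$ in absolute value, and
\[
\cE(t)\ge\tfrac12(1-\theta')\big(\|\phi_0\|^2+\|\phi_1\|^2\big)-CB\|\phi_1\|.
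\]
Together with \eqref{cE}, this proves the proposition.
\end{proof}

\section{Proof of the existence theorem}

In this section we apply Proposition \ref{press} to the tangential derivatives of a
solution, and then to the difference of two solutions. If $V$ is bounded in
$W^{2,\infty}$ and \eqref{sub} holds, then Assumption \ref{asscoef} is satisfied. The
time $T_0$ depends on this bound and on $c$, but not on the number of derivatives
that we estimate.

\subsection{Tangential derivatives and products}

Let $\phi$ be smooth on $\overline\Omega$, positive in $\Omega$, and equal to
$\dist(\cdot,\Gamma)$ near $\Gamma$. Let $a_0=1$, and let $a_1,\dots,a_l$ be smooth
functions whose gradients span $\RR^d$ at each point. The fields
\[
\pa_j(a_k\phi)\,\pa_i-\pa_i(a_k\phi)\,\pa_j
\]
are divergence free and tangent to $\Gamma$. They span $\RR^d$ at interior points. Near
$\Gamma$, those with $k=0$ span the tangent spaces of the level sets of $\phi$.

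We denote by $Z$ any of these fields or $\pa_t$, and by $Z^\alpha$ a product of
$|\alpha|$ of them. On vector fields we use the Lie derivatives $\cL w=[Z,w]$ and the
corresponding products $\cL^\alpha$. Then $\cL^\alpha-Z^\alpha$ has order less than
$|\alpha|$, and $\dv\cL^\alpha w=Z^\alpha\dv w$. Moreover $\cL^\alpha$ preserves each of
the boundary conditions $w=0$ and $w_n=0$.

A \emph{monomial} is a product $a(t,x,V)\prod_i\pa^{\alpha_i}V_{k_i}$. Its
\emph{order} is $\sum|\alpha_i|$ and its \emph{height} is $\max|\alpha_i|$. The
coefficients $a$ below are built from the equation of state, the geometry and the
boundary data. They are bounded uniformly in $\eps$ and $\delta$.

\begin{lem}\label{prod}
Let $m>d/2+3$, and suppose that $\|V(t)\|_{m-1}$ is bounded. Then the $L^2(\Omega)$
norm of a monomial is

i) $O(1)$, if its order is at most $m+1$ and its height at most $m-1$;

ii) $O(1+\|V(t)\|_m)$, if its order is at most $m+2$ and its height at most $m$.
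\end{lem}

\begin{proof}
By the inequalities of Sobolev and H\"older, a product of functions of
$H^{\sigma_i}$, $\sigma_i\ge0$, is in $L^2$ if $\sum\sigma_i>(l-1)d/2$ for every
subfamily of $l\ge2$ factors. Take $\sigma_i=m-1-|\alpha_i|$. In case ii), increase
$\sigma_i$ by one for a factor with the largest $|\alpha_i|$. In both cases
$\sum\sigma_i\ge(l-1)(m-1)-2>(l-1)d/2$.
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{apriori}
Let $m>d/2+3$, and suppose that the bounds i) and iii) of Assumption \ref{assdata}
hold. Let $(P,W)$ be a $C^\infty$ solution of the $\delta$-problem on $[0,T]$, with
$\delta\in[0,1]$, which satisfies \eqref{sub} and
\[
\|V\|_{W^{2,\infty}}\le K,\qquad\sup_t\|V(t)\|_{m-1}\le K',\qquad T\le T_0.
\]
Then $\sup_t\|V(t)\|_m\le C(m,c,M,K,K')$.
\end{prop}

\begin{proof}
Constants may now depend on $m$, $M$ and $K'$ as well. Let $z=(\curl u,\na s)$ and
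\[
\begin{gathered}
E(t)=\|V(t)\|_m+\sum_{|\alpha|\le m}\|\chi\pa^\alpha z(t)\|,\\
\cR(t)^2=1+\int_0^tE^2,\qquad B(t)^2=\cR(t)^2+\cR(t)E(t).
\end{gathered}
\]
We show that $E\ls B$. This implies $E\ls\cR$, and Gronwall's lemma then gives the
result. Throughout, $|\alpha|\le m$.

\medbreak
{\bf a)} \emph{The incoming block.} Let $\nu$ be a smooth field, equal to $n$ on
$\Gamma_-$ and supported within distance $r$ of $\Gamma_-$. On $\Sigma_-$, $W$ is equal
to $W_b=(U+\delta\eps^2P\nu,\ S(t,x,p))$. In $\Omega$, $DW=(-b\na P,0)$. The first
derivatives of $\eps P$ are bounded multiples of components of $V$. Thus Lemma
\ref{prod} gives
\begin{equation}\label{Wb}
\|W_b(t)\|_{m+1}+\|DW(t)\|_m+\|D\pa^\alpha W(t)\|\ls1+E(t).
\end{equation}
Near $\Gamma_-$, $D$ and the fields $Z$ span all directions, because $u_n\ne0$. So for
$|\alpha|=m$ we have there
\[
\pa^\alpha W=\sum_{|\beta|=m}c_\beta(x,u)Z^\beta W
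+\sum_{|\beta|=m-1}c'_\beta(x,u)\pa^\beta DW+\cdots,
\]
where the dots stand for monomials of order at most $m$ and height at most $m-1$. On
$\Sigma_-$ we can replace $Z^\beta W$ by $Z^\beta W_b$. After multiplication by a
cutoff, we obtain a function $w_\alpha$ such that
\begin{equation}\label{walpha}
w_\alpha=\pa^\alpha W\ \text{ on }\Sigma_-,\qquad\|w_\alpha(t)\|_1\ls1+E(t).
\end{equation}
For $|\alpha|<m$, this holds with $w_\alpha=\pa^\alpha W$. Now \eqref{tr1},
\eqref{Wb} and \eqref{walpha} give
\begin{equation}\label{Wm}
\|W(t)\|_m\ls\cR(t).
\end{equation}

\medbreak
{\bf b)} \emph{One more derivative near the outlet.} Apply Lemma \ref{divcurl} to
$w=\chi\pa^\alpha u$. Since $\dv u=-\eps^2\kappa DP$ is a smooth function of $V$, we have
$\|(\mathsf dw,Dw)\|\ls1+E$ at each time. Also $\|w(0)\|_{H^1}\ls1$ and
$\|w(t)\|\ls\cR(t)$. For the entropy, $\chi\na\pa^\alpha s$ and $D\pa^\alpha s$ are
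directly bounded by $1+E$. Hence
\begin{equation}\label{chiW}
\|\chi\pa^\alpha W\|_{H^1(\Omega_t)}\ls B(t).
\end{equation}
By \eqref{euler}, $Dz$ is a quadratic expression in $\na W$, plus a multiple of
$\pa_sb\;\na s\wedge\na P$. So $D\pa^\alpha z$ is a sum of derivatives of $W$ of order
$m+1$, with bounded coefficients, and of monomials of the kind in Lemma \ref{prod} ii).
From \eqref{tr2} and \eqref{chiW},
\begin{equation}\label{zest}
\|\chi\pa^\alpha z(t)\|+|\pa^\alpha z|_{\Sigma_+}\ls B(t).
\end{equation}
Together, \eqref{Wb}--\eqref{chiW} and the bound on $\|W(0)\|_{m+1}$ show that
\begin{equation}\label{Wbr}
[\pa^\alpha W]_t\ls B(t).
\end{equation}

\medbreak
{\bf c)} \emph{Tangential derivatives of the pressure.} Call a monomial
\emph{admissible} if it has order at most $m+1$ and height at most $m$, and if any factor
with $m$ derivatives is a derivative of $W$ or of $\eps P$. We claim that its norm
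$[\cdot]_t$ is $O(B(t))$. If its height is less than $m$, this follows from Lemma
\ref{prod} ii) and \eqref{brprop}. Otherwise it is the product of a function bounded in
$W^{1,\infty}$ with $\pa^\beta W$ or $\pa^\beta(\eps P)$, $|\beta|=m$. We then use
\eqref{Wbr}, or $\|\pa^\beta(\eps P)\|_1\ls E$.

Set
\[
\begin{gathered}
Q=Z^\alpha(P-\Pi),\qquad v=\cL^\alpha(u-U)+\delta\eps v_1,\\
v_1=\eps Q\nu-\cL^\alpha(\eps P\nu).
\end{gathered}
\]
Since $u-U-\delta\eps^2P\nu$ vanishes on $\Gamma_-$, the conditions \eqref{linbc} hold.
The field $v_1$ contains at most $m-1$ derivatives of $\eps P$, and vanishes near
$\Gamma_+$. The equations \eqref{lin} hold with
\[
\begin{aligned}
f={}&-[Z^\alpha,\kappa D](\eps P)-\eps\kappa DZ^\alpha\Pi
-\eps^{-1}Z^\alpha\dv U+\delta\dv v_1,\\
g={}&-[\cL^\alpha,D](u-U)-\big(\cL^\alpha(b\na P)-b\na Z^\alpha P\big)\\
&-\cL^\alpha DU-b\na Z^\alpha\Pi+\delta\eps Dv_1.
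\end{aligned}
\]
The coefficients $b$ and $\kappa$ depend only on $(\eps P,s)$. The terms in which $m$
derivatives fall on $(\eps\pa_tP,\na P)$ cancel. Thus $v$, $f$ and $g$ are sums of
admissible monomials.

On the support of $\chi$, $\curl v-Z^\alpha\curl u$ contains only the data and
derivatives of $u$ of order at most $m$. So \eqref{zest}, \eqref{Wbr} and \eqref{brprop}
bound the terms of Proposition \ref{press} which contain $\curl v$. That proposition
yields
\begin{equation}\label{tang}
\|\eps P(t)\|+\|Z^\alpha(\eps\pa_tP,\na P)(t)\|\ls B(t).
\end{equation}

\medbreak
{\bf d)} \emph{Normal derivatives.} By \eqref{euler},
$D(\eps^2\kappa DP)-\dv(b\na P)=\sum\pa_iu_j\pa_ju_i$. Hence
\begin{equation}\label{wave}
\eps^2\kappa\Big(\pa_t^2+2u\cdot\na\pa_t+\sum u_iu_j\pa_i\pa_j\Big)P-b\Delta P
=\Psi(V,\na W),
\end{equation}
where $\Psi$ is a polynomial of degree two in $\na W$, with coefficients smooth in $V$
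uniformly in $\eps$. Near $\Gamma$, the coefficient of $\pa_n^2P$ is
$\eps^2\kappa u_n^2-b\le-(1-\theta^2)b$. The other second order terms are bounded
multiples of $Z(\eps\pa_tP,\na P)$.

Differentiate \eqref{wave} $m-1$ times. By Lemma \ref{prod} i) and \eqref{Wm}, the
commutators and the right hand side are $O(\cR(t))$ in $L^2$. Starting from \eqref{tang},
an induction on the number of normal derivatives gives
$\|(\eps\pa_tP,\na P)(t)\|_m\ls B(t)$. Away from $\Gamma$ this is already contained in
\eqref{tang}. With \eqref{Wm} and \eqref{zest}, we have proved that $E\ls B$.
\end{proof}

\subsection{Stability}

\begin{prop}\label{stab}
Let $(P,W)$ solve \eqref{euler}, \eqref{bc}, \eqref{sub} on $[0,T]$. Let $(P',W')$ satisfy
\eqref{bc}, and the equations \eqref{euler} with right hand sides $(\eps f',g',0)$.
Suppose that $V$ and $V'$ are bounded in $W^{2,\infty}$ and that $T\le T_0$, where $T_0$
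is the time associated with $V$. Then $\sup_t\|(V-V')(t)\|\ls\varpi$, where
\[
\varpi=\|(V-V')(0)\|+\|(W-W')(0)\|_{H^1}+\|(f',g')\|_{W^{1,\infty}}.
\]
\end{prop}

\begin{proof}
Let $Q=P-P'$ and $w=(v,\sigma)=W-W'$. Then \eqref{lin}, \eqref{linbc} hold with $\delta=0$
and
\[
\begin{gathered}
f=-f'-(\kappa-\kappa')\,\eps D'P'-\eps\kappa\,v\cdot\na P',\\
g=-g'-v\cdot\na u'-(b-b')\na P'.
\end{gathered}
\]
Moreover $D\sigma=-v\cdot\na s'$. Thus $f+f'$, $g+g'$ and $D\sigma$ are linear combinations
of $\eps Q$ and $w$ with Lipschitz coefficients. On $\Sigma_-$, $v=0$ and $\sigma$ is a
Lipschitz multiple of $\eps Q$. For $z=(\curl v,\na\sigma)$ we have
$|Dz|\ls|\na w|+|V-V'|+\varpi$. Put
\[
E=\|V-V'\|+\|\chi z\|,\qquad\cR^2=\varpi^2+\int_0^tE^2,\qquad B^2=\cR^2+\cR E.
\]
Then $\|\eps Q\|_{H^1(\Omega_t)}\ls\cR$, and \eqref{tr1} gives $\|w(t)\|\ls\cR$. Lemma
\ref{divcurl}, applied to $\chi v$, and the equation for $\sigma$ give
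$\|\chi w\|_{H^1(\Omega_t)}\ls B$. By \eqref{tr2},
$\|\chi z(t)\|+|z|_{\Sigma_+}\ls B$. It follows that $[(w,f,g)]_t\ls B$, and Proposition
\ref{press} yields $E\ls B$. We conclude by Gronwall's lemma as before.
\end{proof}

\subsection{Construction of solutions}

\begin{proof}[Proof of Theorem \ref{main1}]
{\bf a)} Suppose first that the data are $C^\infty$ and compatible to all orders. By
Borel's lemma, choose a smooth $P_a$, with compact support in $t\ge0$, which has the same
Taylor series at $t=0$ as the formal solution $P$. Let $\nu$ be a smooth field, equal to
$n$ on $\Gamma_-$ and to $0$ on $\Gamma_+$. Consider the $\delta$-problem with $U$ replaced
by $U-\delta\eps^2P_a\nu$. The initial data are compatible with it to all orders. For small
$\delta$, the bounds of Assumption \ref{assdata} hold with $M+1$ in place of $M$.

For $\delta>0$, Lemma \ref{lop} and Theorem \ref{classical} provide a $C^\infty$ solution.
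Suppose that \eqref{sub} and $\|V\|_{m-1}\le3M$ hold on $[0,t]$. Then $V$ is bounded in
$W^{2,\infty}$, which determines $T_0$. If $t\le T_0$, Proposition \ref{apriori} gives
$\|V\|_m\le C$ on $[0,t]$. Therefore
\[
\|V(t)\|_{m-1}\le\|V(0)\|_{m-1}+Ct,\qquad\|V(t)-V(0)\|_{L^\infty}\le C't.
\]
By continuity, the solution exists and satisfies these bounds on an interval $[0,T]$ which
is independent of $\delta$ and $\eps$. We let $\delta\to0$. By Ascoli's theorem a
subsequence converges in $C^1$ to a solution of \eqref{euler}, \eqref{bc}, with the same
bounds.

Under the hypothesis of iii), we apply Proposition \ref{apriori} successively with
$m+1,m+2,\dots$ on the same interval before passing to the limit. This proves iii).

\medbreak
{\bf b)} In general, Lemma \ref{approx} provides smooth data, compatible to all orders,
which converge to $(P_0,W_0)$ in $H^{m+1}$. For fixed $\eps$, the quantities in Assumption
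\ref{assdata} are continuous for this norm. So a) applies with uniform constants, and we
pass to the limit once more. This proves i). Statement ii) follows from Proposition
\ref{stab}.
\end{proof}

\section{The incompressible limit}

We now let $\eps$ tend to zero. The limit system is
\begin{equation}\label{inc}
\dv u=0,\qquad\rho(p_*,s)Du+\na P=0,\qquad Ds=0,
\end{equation}
with the boundary conditions \eqref{bc}, where $p=p_*$. When $\rho$ is constant and
$\Gamma_p$ is empty, this is the problem of \cite{AKM, GKM}.

\begin{theo}[Second Main Theorem]\label{main2}
Consider data depending on $\eps$ which satisfy Assumption \ref{assdata} with fixed $m$, $c$
and $M$. Suppose that, as $\eps\to0$, $W_0^\eps$ converges in $L^2$ and
$(U^\eps,\Pi^\eps,S^\eps)$ converges locally uniformly.

i) The solutions exist on a common interval $[0,T]$, and $(\na P^\eps,W^\eps)$ converges in
$C([0,T];H^{m'})$ for all $m'<m$. The limit $(\na P^0,W^0)$ is the unique Lipschitz solution
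of \eqref{inc}, \eqref{bc} with the limiting data.

ii) Suppose in addition that Assumption \ref{assdata} holds for every larger $m$, with
constants independent of $\eps$, and that $\eps^{-1}\dv U^\eps\to0$ locally uniformly.
Suppose that the limit extends to a $C^\infty$ solution on $[0,T^*]$ with $u_n\ne0$ on
$\Gamma$. Then for small $\eps$ the solutions exist on $[0,T^*]$, and
$(\na P^\eps,W^\eps)$ converges in $C^\infty([0,T^*]\times\overline\Omega)$.
\end{theo}

\begin{proof}
{\bf a)} By Theorem \ref{main1}, $(\na P^\eps,W^\eps)$ is bounded in $L^\infty(H^m)$ and its
time derivative is bounded in $L^\infty(H^{m-1})$. So the family is relatively compact in
$C(H^{m'})$. Since $V^\eps$ is bounded, $p^\eps-p_*$ and $\dv u^\eps$ are $O(\eps)$. If
$\Gamma_p$ is not empty, Poincar\'e's inequality bounds $P^\eps$ and its time derivatives.
Otherwise we subtract the mean $\bar P^\eps(t)$. Hence every limit point solves \eqref{inc},
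\eqref{bc}.

Let $(Q,v,\sigma)$ be the difference between a limit point and another solution with the
same data. Then $\dv v=0$, and $\rho Dv+\na Q$ and $D\sigma$ are $O(|v|+|\sigma|)$.
Therefore
\[
\frac d{dt}\int_\Omega(\rho|v|^2+\sigma^2)
+\int_\Gamma\big(u_n(\rho|v|^2+\sigma^2)+2Qv_n\big)\ls\|(v,\sigma)\|^2.
\]
The boundary integrand vanishes on $\Gamma_-$ and is nonnegative on $\Gamma_+$. So $v$,
$\sigma$ and $\na Q$ vanish. This proves i).

\medbreak
{\bf b)} Under the hypotheses of ii), $V^\eps$ is bounded in
$C^\infty([0,T]\times\overline\Omega)$, so the convergence holds in $C^\infty$. We claim
that $\eps\pa_tP^\eps\to0$ in $C^\infty$. If $\Gamma_p$ is not empty, $P^\eps$ is bounded
in $C^\infty$ and this is clear. Otherwise $P^\eps-\bar P^\eps$ is bounded in $C^\infty$.
Integrating the first equation of \eqref{euler} gives
\[
\eps\,\pa_t\bar P^\eps\int_\Omega\kappa
=-\eps\int_\Omega\kappa D(P^\eps-\bar P^\eps)-\frac1\eps\int_\Omega\dv U^\eps,
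\]
and the claim follows.

Hence, for small $\eps$, the values at time $T$ satisfy Assumption \ref{assdata} at order
$m$, with constants $c^*$ and $M^*$ which depend only on $M$ and on the limit solution on
$[0,T^*]$. They also satisfy it at all higher orders, uniformly in $\eps$. We restart from
time $T$ and repeat the argument. The constants $c^*$, $M^*$ are the same at each step, and
so is the length of the step. Thus $T^*$ is reached after finitely many steps.
\end{proof}

\begin{rem}
Every smooth solution of \eqref{inc} with $u_n<0$ on $\Gamma_-$ and $u_n>0$ on $\Gamma_+$
is obtained in this way; see Lemma \ref{prepared}.
\end{rem}

\section{Loss of regularity}

Finally, we show that the velocity cannot be estimated in the space of the data. Take
$\eps=1$ and $\Omega=(0,1)\times\TT^{d-1}$, and choose units such that $b=\kappa=1$ at a
state $(p_*,s_*)$. Let $0<a<1$, $U=ae_1$, $\Pi=0$ and $S=s_*$. The inlet is $\{x_1=0\}$,
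and either outflow condition is imposed on $\{x_1=1\}$. Then $(P,u,s)=(0,ae_1,s_*)$ is a
solution.

\begin{theo}[Third Main Theorem]\label{main3}
Let $m>d/2+3$. There are $T>0$ and a sequence of initial perturbations of this solution,
which belong to $C_0^\infty(\Omega)$ and tend to $0$ in $H^{m+1}$, such that the
corresponding solutions are smooth on $[0,T]$ and
\[
\|u(t)\|_{H^k}\to\infty\qquad\text{for all }t\in(0,T]\text{ and all real }k>m+\tfrac34.
\]
\end{theo}

The proof uses glancing waves with large traces, as in \cite{Sy, Ta}.

\begin{proof}
{\bf a)} \emph{A glancing wave.} Write $x=x_1$, $y=x_2$, $\mu=\sqrt{1-a^2}$ and
$D=\pa_t+a\pa_x$. Let $\phi\ge0$ be a nonzero even smooth function supported in
$\{1\le|x|\le2\}$. For a large integer $\lambda$, set
\[
\begin{gathered}
\tilde q(t,x)=\frac1{2\pi}\int\cos\Big(\mu t\sqrt{\lambda^2+\mu^2\lambda\xi^2}\Big)
e^{i\sqrt\lambda\,x\xi}\hat\phi(\xi)\,d\xi,\\
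q=e^{i\lambda y}\,\tilde q(t+ax/\mu^2,\,x).
\end{gathered}
\]
The function $\tilde q$ is real and even in $x$. It solves
$(\mu^{-2}\pa_t^2-\mu^2\pa_x^2+\lambda^2)\tilde q=0$ with Cauchy data
$(\phi(\sqrt\lambda x),0)$. Consequently
\begin{equation}\label{neum}
(D^2-\Delta)q=0,\qquad aDq-\pa_xq=0\ \text{ on }x=0,
\end{equation}
and $|\pa^\alpha q|\ls\lambda^{|\alpha|}$. By finite speed of propagation, for $t,x\ge0$
the function $q$ is supported where
\[
(1+a)x\ge\lambda^{-1/2}-\mu^2t,\qquad(1-a)x\le2\lambda^{-1/2}+\mu^2t.
\]
Define $v$ by $Dv=-\na q$, with $v=0$ on $x=0$ and $v(0)=i\lambda^{-1}Dq(0)\,e_2$. It is
smooth, since $q$ vanishes near $t=x=0$. Integration along the characteristics gives
$|\pa^\alpha v|\ls\lambda^{|\alpha|+1}$.

By \eqref{neum}, $h=Dq+\dv v$ satisfies $Dh=0$ and vanishes on $x=0$. It also vanishes at
$t=0$. Hence $h=0$, and $(q,v,0)$ solves \eqref{frozen}. This solution vanishes near $x=1$
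for $t\le1/4$. Its initial value is in $C_0^\infty(\Omega)$, with support of width
$O(\lambda^{-1/2})$. Thus
\begin{equation}\label{size}
\|(q,v)(0)\|_{H^{m+1}}\ls\lambda^{m+3/4}.
\end{equation}

\medbreak
{\bf b)} \emph{The vorticity.} The function $\pa_xv_2-\pa_yv_1$ is transported by $D$, and
is equal to $-i\lambda q/a$ on $x=0$. For $x<at$ its real part is therefore
\[
\lambda a^{-1}\sin(\lambda y)\,\tilde q(t-x/a,0).
\]
Expanding the square root, we find
$\tilde q(t,0)=\mathrm{Re}\big(e^{i\mu\lambda t}I(t)\big)+O(1/\lambda)$, where
\[
I(t)=\frac1{2\pi}\int e^{i\mu^3t\xi^2/2}\hat\phi(\xi)\,d\xi
=\frac{c_0}{\sqrt t}\int e^{-ix^2/(2\mu^3t)}\phi(x)\,dx,\qquad c_0\ne0.
\]
The function $I$ is analytic for $t>0$ and nonzero for large $t$, so its zeros are isolated.

Fix $t\in(0,1/4]$ and a nonzero $\zeta\ge0$ in $C_0^\infty((0,at))$. Let
\[
\varphi=\zeta(x)\sin(\lambda y)\,\tilde q(t-x/a,0),\qquad
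\ell(w)=\int_\Omega(\pa_xw_2-\pa_yw_1)\,\varphi .
\]
By the Riemann--Lebesgue lemma, $\ell(\mathrm{Re}\,v(t))\ge c_1\lambda$ for large
$\lambda$, with $c_1>0$. The function $\varphi$ is bounded, has only the frequencies
$\pm\lambda$ in $y$, and satisfies $|\na\varphi|\ls\lambda$. Hence, for $k\ge1$,
\begin{equation}\label{ell}
|\ell(w)|\ls\lambda\|w\|,\qquad|\ell(w)|\ls\lambda^{1-k}\|w\|_{H^k}.
\end{equation}

\medbreak
{\bf c)} \emph{The nonlinear problem.} Let $\gamma=\lambda^{-m-3/4}/\log\lambda$ and
\[
(P',u',s')=(\gamma\,\mathrm{Re}\,q,\ ae_1+\gamma\,\mathrm{Re}\,v,\ s_*).
\]
By \eqref{size}, the initial perturbation tends to $0$ in $H^{m+1}$. By Theorem
\ref{main1}, the solution $(P,u,s)$ with the same initial data is smooth on an interval
$[0,T]$ independent of $\lambda$. We may take $T\le1/4$.

Since $m\ge5$, $\gamma\lambda^4\to0$, and $V'$ is bounded in $W^{2,\infty}$. The triple
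$(P',u',s')$ satisfies \eqref{bc} exactly. It satisfies \eqref{euler} up to quadratic errors
in the first two equations, which are $O(\gamma^2\lambda^4)$ in $W^{1,\infty}$. Proposition
\ref{stab} gives $\|(u-u')(t)\|\ls\gamma^2\lambda^4$. By \eqref{ell},
\[
\ell(u(t))\ge c_1\gamma\lambda-C\gamma^2\lambda^5\ge\tfrac12c_1\gamma\lambda .
\]
Therefore $\|u(t)\|_{H^k}\gtrsim\gamma\lambda^k$, which tends to infinity when $k>m+3/4$.
\end{proof}

\begin{rem}
Theorems \ref{main1} and \ref{main3} place the loss for the velocity between $1/4$ and $1$
derivative. We do not determine its exact value.
\end{rem}

\appendix
\section{Compatible data}

The first lemma is a version of the approximation argument of Rauch and Massey \cite{RM}.

\begin{lem}\label{approx}
Fix $\eps$ and the boundary data. Initial data which satisfy Assumption \ref{assdata} ii)
are limits in $H^{m+1}$ of $C^\infty$ data compatible to all orders.
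\end{lem}

\begin{proof}
In the unknown $w=(P,u,s-S(t,x,p))$, the boundary conditions are linear. They read
$\mathsf B(x)w=h(t,x)$, with $\mathsf B$ surjective. Near $\Gamma$ the system has the form
$\pa_tw=\mathsf A\pa_nw+\cdots$, and $\mathsf A$ is invertible by \eqref{sub}. The
compatibility condition of order $j$ thus prescribes $\mathsf B\mathsf A^j\pa_n^jw_0$ on
$\Gamma$ in terms of the normal derivatives of lower order.

Take smooth functions converging to $w_0$ in $H^{m+1}$, and correct them successively for
$j=0,\dots,m$. At step $j$ the defect in the $j$-th condition is smooth and tends to $0$ in
$H^{m+1/2-j}(\Gamma)$. Since $\mathsf B\mathsf A^j$ is surjective, the defect can be removed
by a smooth correction which tends to $0$ in $H^{m+1}(\Omega)$ and whose normal derivatives
of order less than $j$ vanish on $\Gamma$.

The conditions of order $j>m$ are then met by prescribing the normal derivatives of order
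greater than $m$. Borel's lemma gives a smooth correction which vanishes on $\Gamma$ with
its derivatives of order at most $m$. Cut off to a thin collar, it is arbitrarily small in
$H^{m+1}$.
\end{proof}

\begin{lem}\label{prepared}
Let $(P^0,W^0)$ be a $C^\infty$ solution of \eqref{inc} on
$[0,T^*]\times\overline\Omega$, with $u_n<0$ on $\Gamma_-$ and $u_n>0$ on $\Gamma_+$. For
small $\eps$ there are data which satisfy the hypotheses of Theorem \ref{main2} ii), and for
which the limit is $(\na P^0,W^0)$.
\end{lem}

\begin{proof}
We look for a solution $\sum_{j\ge0}\eps^{2j}(P^j,W^j)$ of \eqref{euler} as a formal power
series in $(\eps^2,t)$, with no boundary conditions. For $j\ge1$ the equations are
\[
\dv u^j=F_j,\qquad\pa_tW^j+(b^0\na P^j,0)=\mathsf LW^j+G_j.
\]
Here $b^0=b(p_*,s^0)$, $\mathsf L$ is a linear differential operator in $x$, and $F_j$,
$G_j$ depend on the previous terms. Choose $W^j(0)$ such that $\dv u^j(0)=F_j(0)$. The
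coefficient of $t^l$ in $P^j$ is then found by solving a Dirichlet problem for
$\dv(b^0(0)\na\,\cdot)$, in such a way that the first equation holds at order $t^{l+1}$.

By Borel's lemma, take initial data which are smooth in $(\eps^2,x)$ and have the resulting
expansion at $t=0$. Each use of \eqref{euler} costs at most a factor $\eps^{-2}$. So all the
time derivatives at $t=0$ have the expansions given by the formal series. In particular they
differ from those of $(P^0,W^0)$ by $O(\eps^2)$ in $C^\infty(\overline\Omega)$.

Extend $(P^0,W^0)$ smoothly to $t\ge0$, with bounded derivatives. By Borel's lemma again,
there are functions $(\Pi^\eps,U^\eps,S^\eps)$ of $(t,x)$ which have these time derivatives
at $t=0$, and which are equal to $(P^0,u^0,s^0)+O(\eps^2)$ in every $C^k$ norm. They are
compatible with the initial data to all orders, and $\dv U^\eps=O(\eps^2)$ provided the
extension of $u^0$ is chosen divergence free. This is possible, since the extension can be
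made by a linear operator acting in $t$ alone.
\end{proof}

\end{document}
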